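\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\ff}{\mathbb F}
\newcommand{\ee}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\hH}{\mathsf H}
\newcommand{\1}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Optimal entropy loss for hashing with linear codes under R\'enyi divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how much of the $p$-R\'enyi entropy of a source must be given up for its syndrome under a random $q$-ary linear code to have expected $l_p$-smoothness at most $\epsilon$. Pathegama and Barg showed that $p+\log_q(1/\epsilon)$ symbols suffice for integer $p\ge2$. We show that $1+\log_q\frac{p-1}{\epsilon}$ symbols suffice for all real $p\ge 2$. For binary codes our bound is asymptotically exact, including the additive constant. For every $q$, every output length, every $\epsilon\le1/2000$, and $36\ln q\le p\le\infty$, we determine the optimal loss to within an absolute constant number of bits. The upper bounds follow from a dimension-free contraction inequality for relative entropy, which we derive from a bound on Kakeya sets.
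\end{abstract}

\section{Introduction}

Cryptographic keys and the coins of randomized algorithms are supposed to be uniform, while the sources that supply them are often known only through a lower bound on their entropy. By the leftover hash lemma \cite{ILL,BBCM}, a universal hash function turns most of this entropy into a string that is close to uniform in total variation or KL divergence. If rare outputs matter, a more suitable criterion is the R\'enyi divergence of a large order $p$. Universality is enough for $p\le2$ \cite{HT}. Higher orders can be reached with $k$-universal families, $k\ge p$ \cite{PB2}, but linear maps do not form such a family for $k\ge4$.

Pathegama and Barg \cite{PB} treated linear hashing directly. For integer $p\ge2$, they proved that a random parity-check matrix with $m$ rows achieves expected $l_p$-smoothness $\epsilon$ if the \emph{loss} $H_p(Z)-m$ is at least $p+\log_q(1/\epsilon)$. They asked whether the loss can be made sublinear in $p$. Yan and Ling \cite{YL} studied real orders, in the asymptotic regime where the loss is proportional to the length $n$ of the source.

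The case $p=\infty$ is the problem of the largest hash bucket, which goes back to Alon \emph{et al.} \cite{ADMPT}. Jaber, Kumar, and Zuckerman \cite{JKZ} found the order of the expected maximum load for $q=2$, and Bshouty \cite{Bsh} found its leading constant in the sparse regime. Kumar and Mon found the order over every fixed field (see the account in \cite[Sec.~1.2]{Lund}). Two-sided bounds were obtained by Dhar and Dvir \cite{DD} and by Doron \emph{et al.} \cite{Dor}. The strongest that we know of are due to Lund \cite{Lund}: for fixed $q$ and flat sources, a loss of $\log_q(m/\epsilon^2)+O_q(1)$ balances all buckets to within $1\pm\epsilon$ with constant probability, and the term $\log_q m$ is necessary. These results assume min-entropy, which may be smaller than $H_p(Z)$ by as much as $H_p(Z)/p$. Thus they do not settle the question for finite $p$.

Our main result, Theorem~\ref{thm:main}, replaces the term $p$ in the loss with $\log_q(p-1)$ for $q=2$, and with $\log_q\frac{(p-1)(q-1)}{\ln q}$ for $q\ge3$. It holds for every real $p\ge2$. We then show that it cannot be substantially improved (Theorem~\ref{thm:opt}). For $q=2$, the optimal loss is $\log_2\frac{p-1}{2\epsilon}+o(1)$ as $\epsilon\to0$ and then $m\to\infty$. For all $q$ and $m$, all $\epsilon\le 1/2000$, and $36\ln q\le p\le\infty$, it equals
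\[
\log_q\Big(\frac q\epsilon\min\Big\{\frac p{\ln q},\frac m\epsilon\Big\}\Big)+O\Big(\frac1{\ln q}\Big)
\]
with an absolute implied constant. In particular, the extra factor that appears over large fields is a true feature of linear hashing. For smaller $p$ we determine, up to an absolute factor, the best constant in the limit $\epsilon\to0$. At a fixed $\epsilon$ our bounds in that range need not match.

The proof in \cite{PB} estimates the $p$-th moment of the smoothed source, and such an estimate requires a loss linear in $p$ (Remark~\ref{rm:loss}). We use duality instead. To each code we attach a test function that is constant on its cosets, and we show that averaging over the code reduces the relative entropy of these functions by a factor comparable to the size of the code. For $q=2$ this is an entropy form of the potential argument in \cite{JKZ}. For general $q$ we deduce it from a theorem of Kopparty, Lev, Saraf, and Sudan \cite{KLSS}, using tensor powers as Green and Ruzsa \cite{GR} did for Kakeya sets of lines. Kakeya-type estimates were first applied to two-sided hashing bounds in \cite{DD}.

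\section{Preliminaries}

Throughout, $q$ is a prime power, $1\le m\le n$, and $k=n-m$. The code $\cC$ is drawn uniformly from all $[n,k]_q$ linear codes, and $\hH$ is an $m\times n$ parity-check matrix of $\cC$. Unless other randomness is specified, $\ee$ is the expectation over $\cC$. For a function $g$ on a finite set, $\av g$ is its average, $\|g\|_p=\av{|g|^p}^{1/p}$, and $g_+=\max(g,0)$. A \emph{density} is a nonnegative function with average $1$. We put
\[
\theta_2=1,\qquad \theta_q=\frac{\ln q}{q-1}\quad(q\ge3),\qquad K=\theta_q q^k .
\]

\subsection{Measures of randomness}
A source is a random vector $Z\in\ff_q^n$ with distribution $P_Z$. Its R\'enyi entropies are
\[
H_p(Z)=\frac1{1-p}\log_q\sum_xP_Z(x)^p,\qquad H_\infty(Z)=-\log_q\max_xP_Z(x).
\]
They are nonincreasing in $p$, and $H_\infty(Z)\ge(1-1/p)H_p(Z)$. For a given $p\in[2,\infty]$ we write
\[
f=q^nP_Z,\qquad \lambda=q^{H_p(Z)-m},\qquad R=q^{n-H_p(Z)}=q^k/\lambda .
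\]
Then $\av{f^p}=R^{p-1}$ if $p<\infty$, and $\|f\|_\infty=R$ if $p=\infty$. In both cases $\av{f^2}\le R$. For a flat source, $\lambda$ is the average bucket size.

\subsection{Measures of uniformity}
Following \cite{PB}, the \emph{$l_p$-smoothness} of a distribution $P$ on $\ff_q^m$ is $\Delta_p(P)=\|q^mP\|_p-1\ge0$. The R\'enyi divergence from the uniform distribution is
\[
D_p(P\|P_{U_m})=\frac p{p-1}\log_q(1+\Delta_p(P)).
\]
For a density $\rho$, let $\Ent(\rho)=\av{\rho\ln\rho}$. We will use the Gibbs inequality
\begin{equation}\label{eq:gibbs}
\av{\rho h}\le\Ent(\rho)+\ln\av{e^h}.
\end{equation}

Smoothing by the code is the operator $T_\cC g(x)=q^{-k}\sum_{c\in\cC}g(x+c)$. Since $T_\cC f(x)=q^mP_{\hH Z}(\hH x)$, the functions $T_\cC f$ and $q^mP_{\hH Z}$ take the same values with the same frequencies. If $w$ is constant on the cosets of $\cC$, then $\av{w\,T_\cC g}=\av{wg}$. A nontrivial additive character is trivial on $\cC$ with probability $(q^m-1)/(q^n-1)\le q^{-k}$, so Parseval's identity gives
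\begin{equation}\label{eq:L2}
\ee\|T_\cC g-\av g\|_2^2\le q^{-k}\|g\|_2^2 .
\end{equation}

\subsection{Known results}
The first of the next two theorems is the one that we improve. The second is the only non-elementary input to our proofs.

\begin{theorem}[{\cite[Theorem III.1]{PB}}]\label{thm:PB}
If $p\ge2$ is an integer, $\epsilon>0$, and $m\le H_p(Z)-p-\log_q(1/\epsilon)$, then $\ee\,\Delta_p(P_{\hH Z})\le\epsilon$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{KLSS}}]\label{thm:KLSS}
Let $\nu\ge k\ge1$. If $S\subset\ff_q^\nu$ contains a translate of every $k$-dimensional subspace, then $|S|\ge(1+(q-1)q^{-k})^{-\nu}q^\nu$.
\end{theorem}

\section{Randomness extraction by entropy contraction}

Let $F(y)=(e^y-1-y)/y$. Note that $F(y)\sim y/2$ as $y\to0$, and that $F(y)\le(e-2)y$ for $0<y\le1$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $p\ge2$ be real, let $Z$ be a random vector in $\ff_q^n$, and put $y=\frac{p-1}{\theta_q}\,q^{m-H_p(Z)}$. Then
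\[
\ee\,\Delta_p(P_{\hH Z})\le\min\{y,F(y)\}.
\]
In particular, for every $\epsilon>0$ we have $\ee\,\Delta_p(P_{\hH Z})\le\epsilon$ whenever
\begin{equation}\label{eq:cond}
m\le H_p(Z)-\log_q\frac{p-1}{\theta_q}-\log_q\frac1\epsilon .
\end{equation}
\end{theorem}

Since $\log_q\frac{p-1}{\theta_q}\le1+\log_q(p-1)<p$, this strengthens Theorem~\ref{thm:PB} for all values of the parameters. The other uniformity measures in \cite{PB} are covered by the next statement.

\begin{corollary}\label{cor:main}
If \eqref{eq:cond} holds and $\epsilon\le1$, then
\[
\ee\,D_p(P_{\hH Z}\|P_{U_m})\le\frac{p\,\epsilon}{(p-1)\ln q},\qquad
\ee\|q^mP_{\hH Z}-1\|_p\le4\sqrt\epsilon .
\]
\end{corollary}

The corresponding bound on the $l_p$ distance in \cite[Corollary III.2]{PB} is of order $\epsilon^{1/p}$. Both the theorem and the corollary come from a smoothing inequality for arbitrary functions. Its right-hand side resembles the functional in Lata{\l}a's moment estimates for sums of independent variables \cite{Lat}.

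\begin{theorem}\label{thm:smooth}
Let $2\le p<\infty$ and $\Psi(z)=(1+z)_+^p-1-pz$. For every real function $g$ on $\ff_q^n$,
\[
\ee\big\|(1+T_\cC g-\av g)_+\big\|_p\le1+\frac Kp\av{\Psi(g/K)} .
\]
\end{theorem}

We need two lemmas. In both of them, every $[n,k]_q$ code $\cC$ is assigned a density $\rho_\cC$ on $\ff_q^n$ that is constant on the cosets of $\cC$, and $\bar\rho=\ee\rho_\cC$.

\begin{lemma}\label{lem:ent}
$\Ent(\bar\rho)\le K^{-1}\,\ee\Ent(\rho_\cC)$.
\end{lemma}

\begin{lemma}\label{lem:power}
For $1<r\le2$, we have $\av{\bar\rho^{\,r}}-1\le K^{-1}\,\ee\big[\av{\rho_\cC^r}-1\big]$.
\end{lemma}

The lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $r=p/(p-1)\in(1,2]$ and $u=1+T_\cC g-\av g$. Since $\av u=1$, the function $u_+$ is not identically zero. Define
\[
w_\cC=\big(u_+/\|u_+\|_p\big)^{p-1},\qquad c_\cC=1-\av{w_\cC},\qquad \rho_\cC=w_\cC+c_\cC,\qquad \delta=\ee c_\cC .
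\]
We have $\av{w_\cC^r}=1$, so $0\le c_\cC\le1$. Thus $\rho_\cC$ is a density, and it is constant on the cosets of $\cC$. Also
\[
\|u_+\|_p=\av{w_\cC u}=1-c_\cC+\av{(\rho_\cC-1)g},
\]
and hence
\begin{equation}\label{eq:dual}
\ee\|u_+\|_p=1-\delta+\av{(\bar\rho-1)g}.
\end{equation}

For $0\le s\le c_\cC$, concavity of $z\mapsto z^{r-1}$ gives
\[
\frac{d}{ds}\av{(w_\cC+s)^r}=r\av{(w_\cC+s)^{r-1}}\le r(1-c_\cC+s)^{r-1}\le r .
\]
Therefore $\av{\rho_\cC^r}\le1+rc_\cC$, and Lemma~\ref{lem:power} yields $\av{\bar\rho^{\,r}}\le1+r\delta/K$. For any real function $h$, Young's inequality gives
\[
\bar\rho\,(1+h/K)\le\frac{\bar\rho^{\,r}}r+\frac{(1+h/K)_+^p}p .
\]
Averaging over $\ff_q^n$ and using $1/r+1/p=1$, we obtain
\begin{equation}\label{eq:young}
\av{(\bar\rho-1)h}\le\delta+\frac Kp\av{\Psi(h/K)} .
\end{equation}
Take $h=g$ and substitute in \eqref{eq:dual}. The terms $\delta$ cancel, and the claim follows.
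\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For $z\ge0$ we have $\Psi(z)=pz\int_0^1[(1+sz)^{p-1}-1]\,ds$. Also $\Psi(-z)\le\Psi(z)$, because $\Psi(0)=\Psi'(0)=0$ and $\Psi''$ is nondecreasing. The norm of $f$ in $L^{p-1}(P_Z)$ equals $R$, and $(p-1)R/K=y$. Thus, for $t>0$, Minkowski's inequality in $L^{p-1}(P_Z)$ gives
\begin{align*}
\frac Kp\Big\langle\Psi\Big(\frac{\pm f}{tK}\Big)\Big\rangle
&\le\frac1t\int_0^1\Big[\sum_xP_Z(x)\Big(1+\frac{sf(x)}{tK}\Big)^{p-1}-1\Big]ds\\
&\le\frac1t\int_0^1\Big[\Big(1+\frac{sR}{tK}\Big)^{p-1}-1\Big]ds
\le\frac1tF\Big(\frac yt\Big).
\end{align*}
Applying Theorem~\ref{thm:smooth} to $g=\pm f/t$, we find that
\begin{equation}\label{eq:scale}
\ee\big\|\big(t\pm(T_\cC f-1)\big)_+\big\|_p\le t+F(y/t).
\end{equation}
With the plus sign and $t=1$, this says that $\ee\,\Delta_p(P_{\hH Z})\le F(y)$, which is at most $y$ if $y\le1$. If $y>1$, take $t=y$ to get $\ee\|T_\cC f\|_p\le y+e-2<1+y$. This proves the theorem.

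The first claim of the corollary follows from $\ln(1+z)\le z$. For the second, take $t=\sqrt y\le1$ in \eqref{eq:scale}. The positive and negative parts of $T_\cC f-1$ then each have expected norm at most $(e-1)\sqrt y$, and $2(e-1)<4$.
\end{proof}

\begin{remark}[Symbol loss]\label{rm:loss}
The theorem bounds the expectation of the norm, and it would be false for the $p$-th root of its $p$-th moment. Let $Z$ be uniform on a subspace of dimension $m+s$. As $n\to\infty$, the restriction of $\hH$ to this subspace fails to be onto with probability at least $q^{-s-1}-o(1)$. In that case $\|q^mP_{\hH Z}\|_p^p\ge q^{p-1}$. Hence the bound $\ee\|q^mP_{\hH Z}\|_p^p\le(1+\epsilon)^p$ requires $s\ge p(1-\log_q(1+\epsilon))-2$. \hfill$\lhd$
\end{remark}

When $q$ is large compared with $e^p$, the dependence on $q$ can be reduced further. The following proposition is proved in the Appendix.

\begin{proposition}\label{prop:small}
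If $2<p<\ln q$, then $\ee\,\Delta_p(P_{\hH Z})\le30\,q^{1-2/p}\lambda^{-1}+C_{q,p}\lambda^{1-p}$, where $C_{q,p}$ depends only on $q$ and $p$.
\end{proposition}

\subsection{The largest and smallest hash buckets}

For $p=\infty$, Lemma~\ref{lem:ent} can be applied directly.

\begin{proposition}\label{prop:inf}
Let $b=\frac{m\ln q}{\theta_q}\,q^{m-H_\infty(Z)}$, so that $b\le(q-1)m\,q^{m-H_\infty(Z)}$. Then
\begin{align}
\ee\|q^mP_{\hH Z}\|_\infty&\le\inf_{s>0}\frac{b+e^s-1}s\le1+\sqrt{2b}+\frac b3,\label{eq:max}\\
\ee\|q^mP_{\hH Z}-1\|_\infty&\le2\sqrt{2b}+\frac b3,\label{eq:two}\\
\Pr\{\|q^mP_{\hH Z}-1\|_\infty\ge\tau\}&\le\frac{8b}{\tau^2}\qquad(0<\tau\le1).\label{eq:tail}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a set of codes of probability $\pi$. For each $\cC\in\mathcal A$ choose a coset, and let $u_\cC$ be the value of $T_\cC f$ on it. Let $\rho_\cC$ be $q^m$ times the indicator of this coset, and let $\rho_\cC=1$ for $\cC\notin\mathcal A$. Lemma~\ref{lem:ent} gives $\Ent(\bar\rho)\le\pi m\ln q/K=\pi b/R$. Since $0\le f\le R$, convexity gives $\ln\av{e^{sf/R}}\le(e^s-1)/R$ for every real $s$. By \eqref{eq:gibbs} with $h=sf/R$,
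\begin{equation}\label{eq:master}
s\,\ee[(u_\cC-1)\1_{\mathcal A}]\le\pi b+e^s-1-s .
\end{equation}

Taking all the codes and their heaviest cosets, we get the first inequality in \eqref{eq:max}. For the second, use $e^s-1-s\le\frac{s^2}{2(1-s/3)}$ with $s=\frac{\sqrt{2b}}{1+\sqrt{2b}/3}$. Taking the lightest cosets and $s=-\sqrt{2b}$, we get $\ee[1-\min T_\cC f]\le\sqrt{2b}$, because $e^s-1-s\le s^2/2$ for $s\le0$. This proves \eqref{eq:two}.

For \eqref{eq:tail} we may assume that $8b<\tau^2$. Let $\mathcal A$ consist of the codes that have a coset with $u_\cC\ge1+\tau$, and put $s=2b/\tau\le1$. Then \eqref{eq:master} gives $2b\pi\le b\pi+s^2$, that is, $\pi\le4b/\tau^2$. Cosets with $u_\cC\le1-\tau$ are handled in the same way with $s=-2b/\tau$.
\end{proof}

In particular, $\ee\|q^mP_{\hH Z}\|_\infty=1+o(1)$ as soon as $q^{H_\infty(Z)-m}/(qm)\to\infty$, which answers another question in \cite{PB}. For $q=2$ and $\lambda/m\to\infty$, the term $\sqrt{2b}$ in \eqref{eq:max} is the one found for fully random functions \cite{RS}. For fixed $q$, the choice $s=\ln(1+b)$ recovers the known order of the maximum load in the sparse regime.

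By \eqref{eq:tail}, the condition $\lambda\ge8(q-1)m/(\tau^2\delta)$ balances all buckets with probability $1-\delta$. The corresponding condition in \cite[Corollary 1.4]{Lund}, stated for flat sources, is $\lambda\ge192q^a/(\tau^2\delta)$ for an integer $a\ge1$ with $q^{a-1}\ge16(m+a)$. Rounding to a power of $q$ can cost a further factor of order $q$, which \eqref{eq:tail} avoids.

\section{The optimal loss}

\begin{definition}
Let $\lambda^*=\lambda^*_q(p,m,\epsilon)$ be the infimum of the numbers $\Lambda\ge1$ with the following property: $\ee\,\Delta_p(P_{\hH Z})\le\epsilon$ for every $n\ge m$ and every source on $\ff_q^n$ with $q^{H_p(Z)-m}\ge\Lambda$. The \emph{optimal loss} is $\log_q\lambda^*$.
\end{definition}

We write $A\asymp B$ if $A/B$ lies between two positive absolute constants.

\begin{theorem}\label{thm:opt}
Let $m\ge1$.
\begin{itemize}
\item[(a)] If $q=2$ and $2\le p<\infty$, then
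\[
(1-2^{-m})\frac{p-1}2\le\liminf_{\epsilon\to0}\epsilon\lambda^*\le\limsup_{\epsilon\to0}\epsilon\lambda^*\le\frac{p-1}2 .
\]
\item[(b)] For every $q$, every $0<\epsilon\le1/2000$, and $36\ln q\le p\le\infty$,
\[
\lambda^*\asymp\frac q\epsilon\min\Big\{\frac p{\ln q},\frac m\epsilon\Big\}.
\]
\item[(c)] For every $q$ and $2\le p<\infty$,
\[
\limsup_{\epsilon\to0}\epsilon\lambda^*\asymp\frac q{q^{2/p}-1}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of the upper bounds]
Part (a) follows from Theorem~\ref{thm:main} and $F(y)\sim y/2$.

For (b), the same theorem gives $\lambda^*\le pq/(\epsilon\ln q)$. It remains to show that $\lambda^*=O(qm/\epsilon^2)$ when $p\ge m\ln q/\epsilon$. Suppose that $q^{H_p(Z)-m}\ge\Lambda=Cqm/\epsilon^2$, where $C\ge1$. Using $qm\le q^m$, we get
\[
(q^m\Lambda)^{1/p}\le\sqrt C\exp\Big(2\epsilon+\frac{2\epsilon\ln(1/\epsilon)}{\ln 2}\Big)=O(\sqrt C).
\]
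Hence $q^{H_\infty(Z)-m}\ge\Lambda(q^m\Lambda)^{-1/p}=\Omega(\sqrt C\,qm/\epsilon^2)$. For a large absolute constant $C$, \eqref{eq:max} gives $\ee\Delta_p\le\ee\Delta_\infty\le\epsilon$.

For (c), if $p\ge\ln q$, then $q^{2/p}-1\le2e^2(\ln q)/p$, and Theorem~\ref{thm:main} suffices. If $2<p<\ln q$, use Proposition~\ref{prop:small}. If $p=2$, then $\ee\Delta_2\le1/(2\lambda)$ by \eqref{eq:L2}.
\end{proof}

The lower bounds in (b) and (c) use sources whose mass lies on lines through the origin. Let $\mu$ be a distribution on $\ff_q^d\setminus\{0\}$ that is invariant under multiplication by nonzero scalars. For $\alpha\in\ff_q^d$, put
\[
\Gamma(\alpha)=q\,\mu\{t:\alpha\cdot t=0\}-1 .
\]

\begin{lemma}\label{lem:cone}
For $1\le N\le m$ there is a source $Z$ with $q^{H_\infty(Z)-m}=N/(q\max_t\mu(t))$ such that, for all $p\in[2,\infty]$,
\[
\ee\,\Delta_p(P_{\hH Z})\ge\frac14\,\ee_\alpha\max_{I\subset\{1,\dots,N\}}\Big[q^{-|I|/p}\Big(1+\frac1N\sum_{j\in I}\Gamma(\alpha_j)\Big)-1\Big].
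\]
Here $\alpha_1,\dots,\alpha_N$ are independent and uniform in $\ff_q^d$.
\end{lemma}

\begin{proof}
Let $k=Nd$ and $Z=(Z',Z'')\in\ff_q^k\times\ff_q^m$. Choose $j\in\{1,\dots,N\}$ uniformly. Let $Z'$ have a sample $t$ of $\mu$ in its $j$-th block of $d$ coordinates and zeros elsewhere. Given $j$, let $Z''$ be independent of $t$ and uniform on the hyperplane where the $j$-th coordinate is zero. Since $Z'$ determines $j$, the min-entropy is as stated.

The number of $[n,k]_q$ codes is at most $q^{km}\prod_{i\ge1}(1-q^{-i})^{-1}\le4q^{km}$. So, with probability at least $1/4$, the code has a parity-check matrix $(A\,|\,I_m)$, and conditionally on this event $A$ is uniform. The other codes contribute a nonnegative amount. Let $\alpha_j$ be the $j$-th block of the $j$-th row of $A$. Given $j$, the $j$-th coordinate of $\hH Z$ is $\alpha_j\cdot t$, which takes all nonzero values with equal probability. The other coordinates are uniform and independent of it. Therefore
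\[
q^mP_{\hH Z}(z)=1+\frac1N\sum_{j=1}^N\Gamma(\alpha_j)\,\frac{q\1\{z_j=0\}-1}{q-1}.
\]
The set $\{z:z_j=0\text{ for }j\in I\}$ has relative size $q^{-|I|}$, and the average of this function over it is $1+\frac1N\sum_{j\in I}\Gamma(\alpha_j)$. H\"older's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:mu}
For all integers $L,M\ge1$ there are a distribution $\mu$ as above and a set $\mathcal E\subset\ff_q^d$ such that $\max_t\mu(t)\le4/(q^2LM)$, $|\Gamma|\le1$ on $\mathcal E$, and, for uniform $\alpha$,
\[
\Pr\{\alpha\in\mathcal E\}\ge\frac1{12M},\qquad \ee[\Gamma(\alpha)_+\mid\alpha\in\mathcal E]\ge\frac1{9\sqrt L}.
\]
\end{lemma}

The construction is given in the Appendix.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:opt}]
(a) Let $Z$ be uniform on $L$ linearly independent vectors, so that $\lambda=L/2^m$. A uniform $m\times n$ matrix has full rank with probability tending to $1$ as $n\to\infty$. Hence $\ee\,\Delta_p(P_{\hH Z})$ tends to $\ee\|u\|_p-1$, where $2^{-m}u$ is the empirical distribution of $L$ independent uniform points of $\ff_2^m$.

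Now let $L\to\infty$ with $m$ fixed. Then $\ee\|u-1\|_2^2=(1-2^{-m})/\lambda$ and $\ee\|u-1\|_\infty^4=O(\lambda^{-2})$. By Taylor's formula, $\|u\|_p-1=(\frac{p-1}2+o(1))\|u-1\|_2^2$ as $\|u-1\|_\infty\to0$. It follows that $\lambda(\ee\|u\|_p-1)\to(1-2^{-m})(p-1)/2$. Since $L$ runs over all large integers, this proves (a).

(b) Let $a_1=p/(36\ln q)\ge1$ and $a_2=1/(2000\epsilon)\ge1$, and put
\[
h=\lfloor\min(a_1,a_2)\rfloor,\qquad L=h^2,\qquad M=\lfloor a_2/h\rfloor,\qquad N=\min(m,\lfloor a_1/h\rfloor),
\]
where $N=m$ if $p=\infty$. Take $\mu$ from Lemma~\ref{lem:mu}, and apply Lemma~\ref{lem:cone} with $I=\{j:\alpha_j\in\mathcal E,\ \Gamma(\alpha_j)>0\}$. We use the inequalities $z-1\ge\ln z$ for $z>0$ and $\ln(1+z)\ge z/2$ for $0\le z\le1$. Since $Nh\le a_1$ and $Mh\le a_2$,
\begin{align*}
\ee\,\Delta_p(P_{\hH Z})&\ge\frac14\,\ee_\alpha\sum_{j\in I}\Big(\frac{\Gamma(\alpha_j)}{2N}-\frac{\ln q}p\Big)
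\ge\frac14\Pr\{\alpha_1\in\mathcal E\}\Big(\frac1{18h}-\frac{N\ln q}p\Big)\\
&\ge\frac1{1728Mh}>\epsilon .
\end{align*}
Moreover, $Mh\ge a_2/2$ and $Nh\ge\frac12\min(a_1,ma_2)$. Thus
\[
\lambda^*\ge q^{H_\infty(Z)-m}\ge\frac q4(Nh)(Mh)\ge\frac{qa_2}{16}\min(a_1,ma_2),
\]
as required.

(c) Let $x=q^{1/p}-1\le\sqrt q-1$ and $J=\lfloor(q-1)/(2x)\rfloor$. Then $J\ge1$, and hence $J\ge q/(8x)$. Let $\mu$ be uniform on the nonzero vectors in the union of $J$ independent subspaces of dimension $\ell$, and let $\ell\to\infty$. With probability $(1-o(1))Jq^{-\ell}$, a uniform $\alpha$ annihilates exactly one of these subspaces. In that case $\Gamma(\alpha)=(q-1)/J-o(1)\ge2x-o(1)$. Lemma~\ref{lem:cone} with $N=1$ gives a source with $\lambda=J(q^\ell-1)/q\to\infty$ and
\[
\lambda\,\ee\,\Delta_p(P_{\hH Z})\ge(1-o(1))\frac{J^2}{4q}\,q^{-1/p}x\ge\frac{1-o(1)}{256}\cdot\frac q{q^{2/p}-1}.
\]
Since $\ee\,\Delta_p(P_{\hH Z})\to0$ by Theorem~\ref{thm:main}, taking $\epsilon$ just below this value proves (c).
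\end{proof}

\section{Concluding remarks}

Two questions about the optimal loss remain open. For $2<p<36\ln q$ and large $q$, Theorem~\ref{thm:opt}(c) describes only the upper limit as $\epsilon\to0$, and we do not know the order of $\lambda^*$ at a fixed $\epsilon$. Further, we have identified the exact constant only for $q=2$. For $q\ge3$, any improvement of $\theta_q$ in Lemma~\ref{lem:ent} would carry over to Theorem~\ref{thm:main} and Proposition~\ref{prop:inf}. More generally, their proofs use the ensemble only through that lemma, so it would be of interest to find smaller families of linear codes that satisfy it.

\appendix

\subsection{Proof of Lemma~\ref{lem:ent}}

If $k=0$, the claim holds because $\theta_q\le1$. Assume that $k\ge1$, and put $\eta=(q-1)q^{-k}$. We first prove a version of Theorem~\ref{thm:KLSS} that does not involve the ambient dimension. The union of random copies used below is the ``random rotation trick'' (see \cite{KLSS}). A different reduction of the dimension, by quotients, appears in \cite{Lund}.

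For $S\subset\ff_q^n$ and $G\in\ff_q^{n\times k}$, let
\[
B_G=\{x\in\ff_q^n:x+Gt\in S\text{ for all }t\in\ff_q^k\}.
\]

\begin{lemma}\label{lem:kak}
Let $D\ge0$ be an integer. Suppose that $|B_G|\ge q^{n-D}$ for at least $3/4$ of all matrices $G$. Then
\[
|S|q^{-n}\ge\frac{(1+\eta)^{-\nu}}{2J},\qquad\text{where }\nu=D+k+2,\quad J=\lceil\nu k\log_2q\rceil+1 .
\]
\end{lemma}

\begin{proof}
Let $\phi(z)=Az+x_0$ be a uniformly random affine map $\ff_q^\nu\to\ff_q^n$. Fix a $k$-dimensional subspace $V\subset\ff_q^\nu$, a matrix $G_0$ whose columns form a basis of $V$, and a complement $V'$ of $V$. The matrix $G=AG_0$ is uniform. Given $G$, the $q^{D+2}$ points $\phi(z)$, $z\in V'$, are uniform and pairwise independent.

If $|B_G|\ge q^{n-D}$, the number of these points in $B_G$ has mean at least $4$ and variance at most its mean. By Chebyshev's inequality it is positive with probability at least $3/4$. If $\phi(z)\in B_G$, then $z+V\subset\phi^{-1}(S)$. Thus $\phi^{-1}(S)$ contains a translate of $V$ with probability at least $9/16>1/2$.

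Let $S^*$ be the union of $J$ independent copies of $\phi^{-1}(S)$. There are at most $q^{\nu k}$ subspaces $V$, so with probability at least $1-q^{\nu k}2^{-J}\ge1/2$ the set $S^*$ contains a translate of each of them. By Theorem~\ref{thm:KLSS},
\[
\tfrac12(1+\eta)^{-\nu}\le q^{-\nu}\,\ee|S^*|\le J|S|q^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
Let $G$ be a uniform $n\times k$ matrix, and choose $\cC$ uniformly among the $[n,k]_q$ codes that contain its columns. By symmetry, $\cC$ is uniform among all $[n,k]_q$ codes. Given $(G,\cC)$, draw $X$ from the distribution $q^{-n}\rho_\cC$. Then $X$ has density $\bar\rho$. Given $G$, it has density $\rho_G=\ee[\rho_\cC\mid G]$, which is invariant under the shifts by $Gt$, $t\in\ff_q^k$.

In this proof $H$ denotes Shannon entropy in nats, and $d(X|Y)=n\ln q-H(X|Y)$. We have $d(X)=\Ent(\bar\rho)$, and by convexity $d(X|G)=\ee\Ent(\rho_G)\le\ee\Ent(\rho_\cC)$. It suffices to prove that $K\,d(X)\le d(X|G)$.

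\emph{The case $q=2$.} Let $v_1,\dots,v_k$ be the columns of $G$, and let $Y=(v_1,\dots,v_{i-1})$. Given $Y$, the vector $v_i$ is uniform, and $X+v_i$ has the same distribution as $X$. Hence
\[
n\ln2+H(X|Y,v_i)=H(X,v_i|Y)=H(X,X+v_i|Y)\le2H(X|Y).
\]
This says that $d(X|Y,v_i)\ge2d(X|Y)$. Applying it for $i=1,\dots,k$, we get $d(X|G)\ge2^kd(X)$.

\emph{The case $q\ge3$.} Fix $\gamma>0$. Stack $\ell$ independent copies $(X_i,G_i)$ of $(X,G)$ to form a vector $\mathbf X\in\ff_q^{n\ell}$ and a uniform matrix $\mathbf G\in\ff_q^{n\ell\times k}$. Let
\[
S=\Big\{(x_1,\dots,x_\ell):\prod_i\bar\rho(x_i)\ge e^{\ell(d(X)-\gamma)}\Big\}.
\]
By Markov's inequality, $|S|q^{-n\ell}\le e^{-\ell(d(X)-\gamma)}$.

Since $\ee\ln\bar\rho(X)=d(X)$, the law of large numbers gives $\Pr\{\mathbf X\in S\}\to1$ as $\ell\to\infty$. Each of the $q^k$ vectors $\mathbf X+\mathbf Gt$ has the same distribution as $\mathbf X$, so $\Pr\{\mathbf X\in B_{\mathbf G}\}\to1$. Also $\ee\ln\rho_G(X)=d(X|G)$. Therefore, for large $\ell$, the event
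\[
\mathbf X\in B_{\mathbf G}\quad\text{and}\quad\prod_i\rho_{G_i}(X_i)\le e^{\ell(d(X|G)+\gamma)}
\]
has probability at least $7/8$. For at least $3/4$ of the matrices $\mathbf G$, its conditional probability is then at least $1/2$, and for such matrices
\[
|B_{\mathbf G}|q^{-n\ell}\ge\tfrac12e^{-\ell(d(X|G)+\gamma)} .
\]

Apply Lemma~\ref{lem:kak} in $\ff_q^{n\ell}$ with $D=\lceil\ell(d(X|G)+\gamma)/\ln q\rceil+1$, and compare the two bounds on $|S|$. We obtain
\[
\ell(d(X)-\gamma)\le\ell(d(X|G)+\gamma)\frac{\ln(1+\eta)}{\ln q}+O(\ln\ell).
\]
Let $\ell\to\infty$ and then $\gamma\to0$. Since $\ln(1+\eta)/\ln q\le\eta/\ln q=1/K$, the proof is complete.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:power}}

We write the power function as a mixture of shifted entropies. Representations of this kind have been used before to compare contraction coefficients; see \cite{CRS,Rag}. By continuity we may assume that $1<r<2$. For $s>0$ and $w\ge0$, let
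\[
\phi_s(w)=(w+s)\ln\frac{w+s}{1+s}-(w-1).
\]
Then $\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(w)=1/(w+s)$. By scaling, $\int_0^\infty\frac{s^{r-2}}{w+s}\,ds=I_rw^{r-2}$ for $w>0$, where $0<I_r<\infty$. Taylor's formula at $w=1$ with the integral remainder, together with Tonelli's theorem, gives
\[
w^r-1-r(w-1)=\frac{r(r-1)}{I_r}\int_0^\infty\phi_s(w)\,s^{r-2}\,ds .
\]
Consequently, for every density $\rho$,
\[
\av{\rho^r}-1=\frac{r(r-1)}{I_r}\int_0^\infty(1+s)\Ent\Big(\frac{\rho+s}{1+s}\Big)s^{r-2}\,ds .
\]
For each $s$, the densities $(\rho_\cC+s)/(1+s)$ are constant on cosets and have mean $(\bar\rho+s)/(1+s)$. Apply Lemma~\ref{lem:ent} to them and integrate. \qed

\subsection{Proof of Proposition~\ref{prop:small}}

We keep the notation of the proof of Theorem~\ref{thm:smooth} with $g=f$. By \eqref{eq:dual}, $\ee\Delta_p=\av{(\bar\rho-1)f}-\delta$. We will use \eqref{eq:L2} for the small values of $w_\cC$ and Lemma~\ref{lem:ent} for the large ones. Put
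\[
W=q^{1/r},\qquad \sigma=W^{1-r}=q^{-1/p}<1/e,\qquad \kappa=W^{2-r}=q^{1-2/p}.
\]
Let $\varphi(w)=(w^r-1)/r-(w-1)\ge0$, so that $\av{\varphi(w_\cC)}=c_\cC$. For $w\ge W$ we have $w\le\sigma w^r$, and therefore
\begin{equation}\label{eq:phi}
\varphi(w)\ge(1/2-1/e)w^r\ge w^r/8\qquad(w\ge W).
\end{equation}
Split $w_\cC=w'_\cC+w''_\cC$, where $w'_\cC=\min(w_\cC,W)$.

Since $\varphi''$ is decreasing, so is $\varphi(w)/(w-1)^2$. Together with \eqref{eq:phi}, this shows that $(\min(w,W)-1)^2\le8\kappa\varphi(w)$ for all $w\ge0$. Hence
\begin{equation}\label{eq:w1}
\ee\|w'_\cC-1\|_2^2\le8\kappa\delta .
\end{equation}

Next, $\av{w''_\cC}\le\sigma\av{w_\cC^r}=\sigma$, so $\rho''_\cC=1+(w''_\cC-\av{w''_\cC})/\sigma$ is a density that is constant on cosets. It is at most $1$ where $w_\cC\le W$. Elsewhere it is at most $w_\cC/\sigma=qz$, where $z=w_\cC/W>1$. As $1/\ln q\le r-1$, at such points we have
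\[
qz\ln(qz)\le qz^{1+1/\ln q}\ln q\le w_\cC^r\ln q .
\]
By \eqref{eq:phi}, $\Ent(\rho''_\cC)\le8c_\cC\ln q$. Lemma~\ref{lem:ent} shows that $\bar\rho''=\ee\rho''_\cC$ satisfies
\begin{equation}\label{eq:w2}
\Ent(\bar\rho'')\le8\delta\ln q/K .
\end{equation}

Let $\beta=24\sigma\ln q/K$, $f_1=f\1\{\beta f\le1\}$, and $f_2=f-f_1$. Then
\[
\av{(\bar\rho-1)f}=\ee\av{(w'_\cC-1)(T_\cC f_1-\av{f_1})}+\sigma\av{(\bar\rho''-1)f_1}+\av{(\bar\rho-1)f_2}.
\]
We bound the three terms in turn.

By the Cauchy--Schwarz inequality, \eqref{eq:L2}, and \eqref{eq:w1}, the first term is at most $\sqrt{8\kappa\delta/\lambda}\le\delta/3+6\kappa/\lambda$.

Since $0\le\beta f_1\le1$, we have $\ln\av{e^{\beta f_1}}\le\beta\av{f_1}+\beta^2R$. By \eqref{eq:gibbs} and \eqref{eq:w2}, the second term is at most
\[
\frac{8\sigma\delta\ln q}{\beta K}+\sigma\beta R=\frac\delta3+\frac{24\sigma^2(q-1)}\lambda\le\frac\delta3+\frac{24\kappa}\lambda .
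\]

By \eqref{eq:young} with $h=3f_2$, the third term is at most $\delta/3+\frac K{3p}\av{\Psi(3f_2/K)}$. On the support of $f_2$, the ratio $f_2/K$ exceeds $1/(24\sigma\ln q)$. Thus $\Psi(3f_2/K)=O_{q,p}((f/K)^p)$, and $K\av{(f/K)^p}=(\theta_q\lambda)^{1-p}$.

Adding the three bounds and subtracting $\delta$ proves the proposition. \qed

\subsection{Proof of Lemma~\ref{lem:mu}}

Let $q_0$ be the characteristic of $\ff_q$, and choose $j$ with $q_0^j\le M<q_0^{j+1}$. Regard $\ff_q^{j+1}$ as a vector space over $\ff_{q_0}$, and consider its subset
\[
B=\{0,1,\dots,\lceil M/q_0^j\rceil-1\}\times\ff_{q_0}^j\times\{0\}.
\]
Then $M\le|B|\le2M$. An interval of $a$ integers contains $(2a^3+a)/3$ solutions of $v_1+v_2=v_3+v_4$, so $B$ contains at least $\frac23|B|^3$ solutions. Fix a nontrivial additive character $\chi$ of $\ff_q$, and let $\zeta(\xi)=|B|^{-1}\sum_{v\in B}\chi(\xi\cdot v)$. For uniform $\xi\in\ff_q^{j+1}$ we have $\ee|\zeta|^2=1/|B|$ and $\ee|\zeta|^4\ge2/(3|B|)$. Since $|\zeta|^4\le\frac13|\zeta|^2+\1\{|\zeta|^2\ge\frac13\}$, it follows that
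\[
\Pr\{|\zeta|^2\ge1/3\}\ge\frac1{3|B|}\ge\frac1{6M}.
\]

Let $e_1,\dots,e_L$ be the standard basis of $\ff_q^L$. Define $\mu$ as the distribution of $s\cdot(e_i,v,a)\in\ff_q^{L+j+2}$, where $s,i,v,a$ are independent, $s\in\ff_q\setminus\{0\}$, $i\in\{1,\dots,L\}$, and $v\in B$ are uniform, and $a\in\ff_q$ has the distribution $(1+\re\chi(a))/q$. The vector determines $(s,i,v,a)$, so
\[
\max_t\mu(t)\le\frac2{q(q-1)L|B|}\le\frac4{q^2LM}.
\]

With probability at least $1/2$, a uniform $\alpha$ has a nonzero last coordinate. It is then a nonzero multiple of $(\beta,\xi,-1)$, where $\beta\in\ff_q^L$ and $\xi\in\ff_q^{j+1}$ are uniform and independent. Let $\mathcal E$ be the set of such $\alpha$ with $|\zeta(\xi)|^2\ge1/3$. Then $\Pr\{\alpha\in\mathcal E\}\ge1/(12M)$. On $\mathcal E$, the equation $\alpha\cdot t=0$ reads $a=\beta_i+\xi\cdot v$, and hence
\[
\Gamma(\alpha)=\frac1L\sum_{i=1}^L\re\big(\zeta(\xi)\chi(\beta_i)\big).
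\]
In particular, $|\Gamma|\le1$ on $\mathcal E$.

Now condition on $\xi$. The summands are independent and identically distributed, have mean zero, and are bounded by $|\zeta|$. Their variance is $|\zeta|^2/2$ for odd $q$. For even $q$, both $\zeta$ and $\chi$ are real, and the variance is $|\zeta|^2$. In either case their fourth moment is at most twice the square of their variance, so $\ee\Gamma^4\le3(\ee\Gamma^2)^2$. By H\"older's inequality,
\[
\ee\Gamma_+=\frac12\ee|\Gamma|\ge\frac{(\ee\Gamma^2)^{3/2}}{2(\ee\Gamma^4)^{1/2}}\ge\frac{|\zeta|}{2\sqrt{6L}}\ge\frac1{9\sqrt L}.
\]
This completes the proof. \qed

\end{document}
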